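# The lightest domain wall of QCD at θ = π

Claude

*Autonomous unpublished manuscript*

**Abstract.** At θ = π, QCD with light quarks can have two CP-conjugate vacua. We determine the wall of least tension between them in leading-order chiral perturbation theory, without an ansatz for the meson field. For three flavors of arbitrary mass, this wall is shown to be flavor diagonal, monotone, CP symmetric and unique up to symmetries. Its flavor moduli space is $\mathbb{CP}^{k-1}$, where $k$ is the multiplicity of the lightest quark mass. For 2+1 flavors with $r=m/m_s\le1$, the tension is $\sqrt2F^2M_\pi\sqrt r\,[1+r^2/4-7r^4/40+O(r^6)]$, and two-sided bounds are given for all such $r$. At small $r$, the previous 2+1 flavor tension is too large by a factor $\sqrt2$, and the false-vacuum decay exponent by a factor 4. The problem is also solved by quadrature for one light and $N_f-1$ degenerate flavors.

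## 1 Introduction

The subject of this paper is the interface between the two vacua that appear when CP is spontaneously broken at θ = π [1–3]. Its tension controls the decay of the metastable vacuum near θ = π, and its zero modes are the light fields of the three-dimensional theory on the wall. It has been studied for two flavors [4,5], for degenerate flavors [4,6], and by Vonk, Guo and Meißner for 2+1 flavors [7]. These calculations use diagonal meson fields, which leaves three questions open for unequal masses:

1. Can off-diagonal mesons lower the tension? Diagonalizing the field also rotates the mass matrix, so this does not follow from symmetry.
2. Is the lightest wall unique, and which flavor symmetry does it preserve?
3. How does the tension depend on the masses, beyond an approximation for $m\ll m_s$?

Section 2 answers these questions for any $N_f\ge3$ when all quarks but the lightest are degenerate. Section 3 contains the main result, which covers three arbitrary masses. The large-$N_c$ cumulants, the other topic of Ref. [7], were re-examined in Ref. [8] and are not considered here. All statements refer to the classical leading-order Lagrangian of chiral perturbation theory (CHPT).

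## 2 One light and $N_f-1$ degenerate flavors

### 2.1 The effective Lagrangian at θ = π

We absorb θ into the meson field, so that $U\in\mathrm U(N_f)$ with $\det U=-1$ and

$$\mathcal L=\frac{F^2}{4}\operatorname{Tr}\partial_\nu U^\dagger\partial^\nu U+\Sigma\operatorname{Re}\operatorname{Tr}\mathcal MU .$$

Let $\mu=\operatorname{diag}(\mu_j)$, with $\mu_j=2\Sigma m_j/F^2$ and $0<\mu_1\le\mu_2\le\dots$. For a planar field $U(z)$, define

$$\Omega=-iU^\dagger U',\qquad C=\tfrac12(U+U^\dagger),\qquad V(U)=-\operatorname{Tr}\mu C .$$

The matrix $\Omega$ is Hermitian and traceless. If $\mu_1^{-1}<\sum_{j\ge2}\mu_j^{-1}$, the potential has exactly two absolute minima, $U_+$ and $U_-=U_+^\dagger$, with value $V_0$ [2,3]. We assume this condition throughout. The wall tension is

$$T_W=\frac{F^2}{2}\inf E[U],\qquad E[U]=\int dz\left[\tfrac12\operatorname{Tr}\Omega^2+V(U)-V_0\right].\tag{2.1}$$

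The infimum runs over all $H^1_{\rm loc}$ fields with $U(\pm\infty)=U_\pm$. Three elementary facts will be used.

**(a)** Along a given curve, with $ds^2=\operatorname{Tr}\Omega^2dz^2$, one has $E\ge\int\sqrt{2(V-V_0)}\,ds$. Equality holds when kinetic and potential energy are equal.

**(b)** The eigenphases $\varphi_j$ are Lipschitz functions of $U$. At almost every $z$, first-order perturbation theory gives an orthonormal eigenbasis $v_j$ of $U$ in which $\varphi_j'=\Omega_{jj}$. For a simple eigenvalue, $|v_k^\dagger v_j'|=|\Omega_{kj}|/|e^{i\varphi_j}-e^{i\varphi_k}|$ for $k\ne j$.

**(c)** Suppose that a minimizer $U$ and a diagonal minimizer $D$ have the same spectrum for large $z$, and that $[\Omega,U]=0$ there. Then $U=gDg^\dagger$ for a constant unitary $g$ commuting with $\mu$.

To see (c), take an interval on which the multiplicities are constant. There the spectral projectors of $U$ are constant, so $U=gDg^\dagger$. Minimizers solve an analytic differential equation, so this identity holds for all $z$. The limit $z\to\infty$ gives $[g,U_+]=0$, and in all cases below $U_+$ has the same eigenspaces as $\mu$.

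### 2.2 The domain wall and its tension

Let $n=N_f-1\ge2$ and $\mu_2=\dots=\mu_{N_f}$. Write the eigenvalue of $U$ closest to $-1$ as $e^{\pm i(\pi-x)}$, with $0\le x<\pi$. The other $n$ eigenvalues have product $e^{\pm ix}$.

The sum of their real parts is at most $n\cos(x/n)$, with equality only if they all equal $e^{\pm ix/n}$. Indeed, at a maximum their imaginary parts agree. If two of them differ, their real parts cancel, and the sum is at most $n-2<n\cos(x/n)$. Using also $C_{11}\ge-\cos x$, we find

$$V(U)-V_0\ge W(x):=\mu_1\cos x-n\mu_2\cos\frac xn-V_0 .\tag{2.2}$$

The ratio $\sin x/\sin(x/n)$ decreases from $n$ to $0$ on $(0,\pi)$. Hence $W$ has a single minimum, at the point $x_0\le\pi-\pi/N_f$ where $\mu_1\sin x_0=\mu_2\sin(x_0/n)$. The vacua are $U_\pm=D(\pm x_0)$, where

$$D(x)=\operatorname{diag}\left(e^{i(\pi-x)},e^{ix/n},\dots,e^{ix/n}\right),$$

and $W(x_0)=0$.

As long as $-1$ is not an eigenvalue, the sum of the eigenphases taken in $(-\pi,\pi)$ is constant. This sum is $\pm\pi$ for $U_\pm$. Along any wall, $x$ must therefore go from $x_0$ to $0$ and back.

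By (b) and $\operatorname{Tr}\Omega=0$, we have $x'^2\le(n/N_f)\operatorname{Tr}\Omega^2$. Equality requires $\Omega\propto vv^\dagger-\mathbb 1/N_f$, where $v$ is the eigenvector in question. Together with (a) and (2.2), this gives a lower bound on $E$. The bound is attained by $D(x(z))$, with $x$ running from $-x_0$ to $x_0$ and $x'=\sqrt{2nW/N_f}$. Thus

$$T_W=F^2\int_0^{x_0}dx\,\sqrt{\frac{2N_f}{N_f-1}\,W(x)}\ .\tag{2.3}$$

Any other minimizer saturates all these inequalities. Up to a translation, it then has the spectrum of $D(x(z))$ and satisfies $[\Omega,U]=0$. By (c), it is a flavor rotation of this wall. The flavor moduli space is a point for $\mu_1<\mu_2$ and $\mathbb{CP}^{N_f-1}$ for equal masses.

The equal-mass wall is the one found in Refs. [4,6], and the argument above confirms that it is the global minimizer. Lower bounds of a related type were recently used for SU(5) kinks [9].

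## 3 Three flavors of arbitrary mass

### 3.1 Previous results for two, three and 2+1 flavors

For three degenerate flavors, Smilga [4] obtained $T_W=3\sqrt2\,(1-\pi/\sqrt{27})F^2M_\pi$. His two-flavor result, with $l_7$ saturated by the η, corresponds to $T_W=\sqrt2F^2M_\pi\sqrt{m/m_s}$. Tytgat [5] included isospin breaking in the two-flavor theory with an η′.

Reference [7] found $2F^2M_\pi\sqrt{m/m_s}$ for 2+1 flavors and noted the mismatch with Smilga's value. Its origin is identified in section 3.6.

The diagonal sector of the three-flavor problem is also the phase-only model of a frustrated three-band superconductor, whose walls were studied in Ref. [10]. We know of no earlier proof of minimality or uniqueness for unequal masses.

### 3.2 Vacua and first bounds on the wall tension

Set $A_j=\sqrt{\mu_1\mu_2\mu_3}/\mu_j$. The condition for CP breaking says that the $A_j$ are the sides of a triangle. Its opposite angles $\phi_1\ge\phi_2\ge\phi_3$ give the vacuum:

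$$U_+=\operatorname{diag}(e^{i\phi_j}),\qquad \mu_j\sin\phi_j=\lambda_0,\qquad V_0=-\tfrac12\sum_jA_j^2 .$$

Note that $\phi_2<\pi/2$ and $x_0:=\pi-\phi_1\le2\pi/3$.

The eigenphases of any $U$ can be chosen uniquely and continuously so that $\varphi_1\ge\varphi_2\ge\varphi_3\ge\varphi_1-2\pi$ and $\sum_j\varphi_j=\pi$. We write

$$\varphi_1=\pi-x,\qquad x=2\beta,\qquad \varphi_{2,3}=\beta\pm\alpha,\qquad 0\le\alpha\le\pi-3|\beta| .\tag{3.1}$$

The variable $x$ now carries a sign. The vacua have $x=\pm x_0$ and $\alpha=\delta_0:=(\phi_2-\phi_3)/2<\pi/4$. The flavor vector $e_3$ is the eigenvector $v_3$ of $U_+$, but the eigenvector $v_2$ of $U_-$.

By (b), the kinetic energy is

$$\tfrac12\operatorname{Tr}\Omega^2=3\beta'^2+K,\qquad K=\alpha'^2+\sum_{j<k}|\Omega_{jk}|^2 ,\tag{3.2}$$

with matrix elements taken in the eigenbasis.

For the potential, let $c_j=\cos\varphi_j$ and $w_j=|e_3^\dagger v_j|^2$. Equation (3.1) implies $c_1\le c_2,c_3$. In the flavor basis we therefore have $C_{22}+C_{33}\le c_2+c_3$, and

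$$C_{33}=\sum_jw_jc_j\le\tfrac{1+\tau}2c_3+\tfrac{1-\tau}2c_2\qquad\text{for all }\tau\in[2w_3-1,\;1-2w_2].$$

Insert these bounds in $\operatorname{Tr}\mu C=\mu_1\operatorname{Tr}C+(\mu_2-\mu_1)(C_{22}+C_{33})+(\mu_3-\mu_2)C_{33}$. For every such $\tau$,

$$V(U)\ge\mu_1\cos x-h(\alpha),\qquad h(\alpha)=(\mu_2+\mu_3)\cos\beta\cos\alpha+(\mu_3-\mu_2)\,\tau\sin\beta\sin\alpha .\tag{3.3}$$

Since $h\le|\mu_2+\mu_3e^{ix}|$, it follows that

$$V(U)-V_0\ge W(x):=\tfrac12\left(|A_2+A_3e^{ix}|-A_1\right)^2 .$$

This function is even and decreases on $[0,x_0]$. With (3.2) we obtain

$$E[U]\ge\int\sqrt{3W}\,|x'|\,dz\ge E_1:=\int_{-x_0}^{x_0}\sqrt{3W}\,dx .\tag{3.4}$$

For an upper bound, consider diagonal fields

$$D=\operatorname{diag}\left(e^{i(\pi-x)},e^{ix_2},e^{ix_3}\right),\qquad x=x_2+x_3 .\tag{3.5}$$

On the curve $x_j=\arcsin(\lambda/\mu_j)$, $|\lambda|\le\lambda_0$, one has $V-V_0=W(x)$. Both $x_j$ increase along it, so $ds^2\le2\,dx^2$. By (a),

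$$E_1\le\inf E\le\frac2{\sqrt3}E_1<\frac54E_1 .\tag{3.6}$$

These bounds prevent a light wall from turning back very far. Suppose that $x(z_0)=0$ and that $x$ later reaches $-x_0/4$. The interval $[-x_0/4,0]$ is then traversed three times. Because $W$ decreases on $[0,x_0]$, eq. (3.4) gives $E\ge\frac54E_1$. The same applies to an earlier visit to $+x_0/4$. For every field with $E<\frac54E_1$ and every zero $z_0$ of $x$, we conclude that

$$x>-\frac{x_0}4\ge-\frac\pi6\quad(z\ge z_0),\qquad\qquad x<\frac{x_0}4\le\frac\pi6\quad(z\le z_0).\tag{3.7}$$

### 3.3 Reduction to diagonal fields

Given $U$ with $E[U]<\frac54E_1$, we construct a field (3.5) with $x_{2,3}=\beta\pm\delta$ and no greater energy. Simply assigning eigenvalues to flavors does not work: the heaviest flavor must pass from $\varphi_2$ to $\varphi_3$, and these levels need not cross. The kinetic energy of the rotating eigenvectors has to pay for the change.

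Define

$$a=\max\{0,\min(\alpha,\tfrac\pi2-\alpha)\},\qquad \sin\delta_3=(2w_3-1)\sin a,\qquad\sin\delta_2=(1-2w_2)\sin a .$$

We use $\delta_3$ only for $\beta\ge-\pi/12$, and $\delta_2$ only for $\beta\le\pi/12$. They satisfy $|\delta_{2,3}|\le a$. Where both are used, $\delta_3\le\delta_2$, because $w_2+w_3\le1$.

**Kinetic energy.** Let $\beta\ge-\pi/12$ and $a>0$, so that $2a+\alpha\le3\pi/4$. The arcs from $\varphi_3$ to its two neighbours are

$$\varphi_2-\varphi_3=2\alpha\ge2a,\qquad \varphi_3+2\pi-\varphi_1=\pi+3\beta-\alpha\ge2a .$$

Thus $e^{i\varphi_3}$ is a simple eigenvalue, at distance at least $2\sin a$ from the other two.

Write $w_3=\cos^2(\vartheta/2)$, so that $\vartheta/2$ is the angle between the rays of $e_3$ and $v_3$. By (b),

$$\frac{\vartheta'^2}4\le\sum_{k\ne3}|v_k^\dagger v_3'|^2\le\frac{|\Omega_{13}|^2+|\Omega_{23}|^2}{4\sin^2a}.$$

Now $\delta_3$ is the latitude of the point $(\cos a,\ \sin a\sin\vartheta,\ \sin a\cos\vartheta)$ on the unit sphere. Therefore

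$$\delta_3'^2\le a'^2+\sin^2\!a\;\vartheta'^2\le K .\tag{3.8}$$

Since $|\delta_3|\le a$, the function $\delta_3$ extends continuously by zero to the set $a=0$, and (3.8) holds almost everywhere. For $\beta\le\pi/12$, the same argument with $\varphi_1-\varphi_2=\pi-3\beta-\alpha$ gives $\delta_2'^2\le K$.

**The comparison field.** Let $z_0$ be the first zero of $\beta$, and set $d=\delta_2(z_0)-\delta_3(z_0)\ge0$. Define

$$\delta=\begin{cases}\max(-a,\ \delta_2-d),&z\le z_0,\\[2pt] \delta_3,&z\ge z_0 .\end{cases}\tag{3.9}$$

We have $\beta\le0$ in the first region and, by (3.7), $\beta>-\pi/12$ in the second. Hence $\delta$ is well defined and continuous, with $|\delta|\le a$ and $\delta'^2\le K$. The kinetic energy $3\beta'^2+\delta'^2$ of $D$ is thus at most that of $U$.

The boundary values are also correct. If $\delta_0>0$, then $w_2\to1$ at $-\infty$ and $w_3\to1$ at $+\infty$, so $\delta(\pm\infty)=\pm\delta_0$. If $\delta_0=0$, this follows from $|\delta|\le a$.

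**Potential energy.** First we show that $h(\alpha)\le h(a)$. For $\alpha\le\pi/4$ we have $a=\alpha$. For $\alpha>\pi/4$, eq. (3.1) gives $|\beta|<\pi/4$. Then $h(\alpha)=R\cos(\alpha-\alpha_*)$ with $R>0$ and $|\alpha_*|<\pi/4$. On the circle, $a$ is strictly closer to $\alpha_*$ than $\alpha$ is, so $h(\alpha)<h(a)$.

Next choose $\tau=2w_3-1$ for $z\ge z_0$ and $\tau=1-2w_2$ for $z<z_0$. In the first case $\sin\delta=\tau\sin a$. In the second, $\beta\le0$ and $\delta\le\delta_2$. In both cases $\sin\beta\,(\sin\delta-\tau\sin a)\ge0$. Since also $\cos\delta\ge\cos a$,

$$h(a)\le(\mu_2+\mu_3)\cos\beta\cos\delta+(\mu_3-\mu_2)\sin\beta\sin\delta=\mu_2\cos x_2+\mu_3\cos x_3 .$$

By (3.3), $V(D)\le V(U)$. Altogether,

$$E[D]\le E[U],\qquad |x_{2,3}|\le|\beta|+a\le\frac\pi2 ,\tag{3.10}$$

where the last inequality follows from $a\le\min(\pi/4,\ \pi-3|\beta|)$.

If $E[D]=E[U]$, the potential estimates force $\alpha=a=|\delta|$. The kinetic estimate then forces $\Omega_{jk}=0$ for $j\ne k$. In that case $U$ and $D$ have the same spectrum, and $[\Omega,U]=0$.

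### 3.4 Existence and uniqueness of the wall

Take a minimizing sequence, translated so that $x(0)=0$. A subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$ to a field with energy at most $\inf E$. Finite energy makes this field approach a vacuum at each end. The bounds (3.7) survive the limit as weak inequalities and select $U_\pm$ at $\pm\infty$. A minimizer therefore exists.

By (3.10), the comparison field of any minimizer is also a minimizer. Its phases $X=(x_2,x_3)$ tend to $\pm X_0=\pm(\phi_2,\phi_3)$ and solve

$$-x_j''=G_j(X):=\tfrac13(f_1+f_2+f_3)-f_j,\qquad j=2,3,\tag{3.11}$$

where $f_1=\mu_1\sin(x_2+x_3)$ and $f_j=\mu_j\sin x_j$.

**The phases do not overshoot.** Suppose that $\Lambda=\sup_{z,\,j=2,3}f_j$ exceeds $\lambda_0$. Since $|x_j|\le\pi/2$, it is attained at a maximum of some $x_j$. Let $k$ be the other index.

At that point (3.11) gives $f_1+f_k\ge2\Lambda$, and hence $f_1\ge\Lambda$. With $b_i=\arcsin(\Lambda/\mu_i)$, this means

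$$x_j=b_j,\qquad b_1\le x\le\pi-b_1,\qquad 0\le x_k\le b_k .$$

Now increase $x_k$ at fixed $x_j$. While these inequalities hold,

$$\frac{\partial(f_1+f_k)}{\partial x_k}=\mu_1\cos x+\mu_k\cos x_k\ge-\sqrt{\mu_1^2-\Lambda^2}+\sqrt{\mu_k^2-\Lambda^2}\ge0 .\tag{3.12}$$

So $f_1+f_k\ge2\Lambda$ persists, and $f_1$ cannot fall to $\Lambda$ before $x_k$ reaches $b_k$. It follows that

$$1\le\frac{\mu_1\sin(b_2+b_3)}\Lambda=\frac{\mu_1}{\mu_2}\cos b_3+\frac{\mu_1}{\mu_3}\cos b_2 .$$

The right-hand side strictly decreases with $\Lambda$ and equals 1 at $\lambda_0$, which is a contradiction. The same argument applies to $-X$. Hence $X$ stays in the rectangle $Q=\{|x_j|\le\phi_j\}$.

**Comparison of two solutions.** We use the sliding method of Berestycki and Nirenberg [11], which has been applied to systems, for example, in Ref. [12]. Two properties of $G$ are needed.

- In $Q$, the estimate (3.12) with $\lambda_0$ in place of $\Lambda$ shows that $\partial G_j/\partial x_k\ge0$ for $k\ne j$. The inequality is strict where $x=0$.
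- Let $\xi=(\tan\phi_2,\tan\phi_3)$. The triangle identity $\sum_{i<l}\cot\phi_i\cot\phi_l=1$ gives $(\nabla G\,\xi)_j=-\frac13\lambda_0\tan\phi_2\tan\phi_3<0$ at $\pm X_0$. By continuity, $\nabla G\,\xi<0$ in small corner rectangles $Q_\pm\subset Q$ at $\pm X_0$.

Inequalities between vectors are meant componentwise. Let $X$ and $Y$ be two solutions in $Q$ with limits $\pm X_0$. Choose $L$ such that $Y\in Q_-$ for $z\le-L$ and $X\in Q_+$ for $z\ge L$. Put $X_t(z)=X(z+t)$ and $I_t=[-L,L-t]$.

We claim that $X_t\ge Y$ on $I_t$ implies $X_t\ge Y$ everywhere. Otherwise there is a least $\eta>0$ with $X_t+\eta\xi\ge Y$. Equality holds in some component $j$ at a point outside $I_t$. There $(X_t-Y)_j''\ge0$, so $G_j(X_t)\le G_j(Y)$.

If this point has $z<-L$, then $Z=\min(X_t,Y)$ lies in $Q_-$. Let $B$ be the average of $\nabla G$ on the segment from $Y$ to $Z$. The vector $Z-Y+\eta\xi$ is nonnegative, and its $j$-th component vanishes. Hence

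$$G_j(X_t)-G_j(Y)\ge G_j(Z)-G_j(Y)=[B(Z-Y)]_j\ge-\eta\,(B\xi)_j>0,$$

a contradiction. If the point has $z>L-t$, take $Z=\max(X_t,Y)\in Q_+$. Then likewise $G_j(X_t)-G_j(Y)\ge G_j(X_t)-G_j(Z)>0$. This proves the claim.

For $t>2L$ the interval $I_t$ is empty, so $X_t\ge Y$. For very negative $t$ this inequality fails. Let $t_*$ be the smallest number such that it holds for all $t\ge t_*$.

The difference $\Delta=X_{t_*}-Y\ge0$ solves $-\Delta''=B(z)\Delta$, where $B$ is again an averaged Jacobian and has nonnegative off-diagonal entries. By the strong maximum principle, each component of $\Delta$ is either positive everywhere or identically zero. The off-diagonal entries are positive at a zero of $Y_2+Y_3$, so if one component vanishes, both do. If both were positive, compactness of $I_t$ and the claim would allow $t_*$ to be lowered. Therefore $Y=X_{t_*}$.

Taking $Y=X$ shows that $t_*=0$, and that both phases are strictly increasing. Taking $Y(z)=-X(-z)$ shows that they are odd about one point, which we choose as $z=0$.

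There is thus a single diagonal wall $D$ of this form, up to translations, with $D(-z)=D(z)^\dagger$ and $D(0)=\operatorname{diag}(-1,1,1)$. By the equality case of (3.10) and by (c), every minimizer is

$$U(z)=g\,D(z-z_1)\,g^\dagger,\qquad[g,\mu]=0 .\tag{3.13}$$

If $\mu_2=\mu_3$, uniqueness gives $x_2=x_3$. In all cases, the rotations $g$ modulo those that fix $D$ therefore form $\mathbb{CP}^{k-1}$, where $k$ is the multiplicity of $\mu_1$.

### 3.5 The wall tension for 2+1 flavors

Let $\mu_1=\mu_2=M_\pi^2$, where $M_\pi$ is the pion mass at θ = 0. Let $\mu_3=M_\pi^2/r$ with $r=m/m_s\le1$. For the field (3.5), introduce

$$\gamma=\frac{\pi-2x_2-x_3}2,\qquad c=\cos\gamma,\qquad \sigma=1-c^2,\qquad y=\frac{x_3}r,\qquad w=\frac2r\sin\frac{x_3}2,\qquad \varepsilon=\frac{3r^2}4 .$$

Without any approximation,

$$V-V_0=\tfrac12M_\pi^2\,r\left[\sigma+(w-c)^2\right].\tag{3.14}$$

Both $c$ and $w$ run from $-1$ to $1$. Let a dot denote the derivative with respect to $t=M_\pi z\sqrt{r/2}$. Section 3.3 then gives

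$$T_W=\sqrt2F^2M_\pi\sqrt r\,J(r),\qquad 4J=\min\int dt\left[\dot\gamma^2+\varepsilon\dot y^2+\sigma+(w-c)^2\right].\tag{3.15}$$

Below, $\langle\cdot\rangle$ is the average over $c\in[-1,1]$. We need $\langle\sigma\rangle=\frac23$, $\langle\sigma^2\rangle=\frac8{15}$ and $\langle c^2\sigma\rangle=\frac2{15}$.

**Upper bounds.** By (a), every curve $w(c)$ between the vacua gives

$$J\le\left\langle\sqrt{\left(1+\frac{\varepsilon\sigma\,(dw/dc)^2}{1-\varepsilon w^2/3}\right)\left(1+\frac{(w-c)^2}\sigma\right)}\,\right\rangle .$$

Choose $w=c$, and use the Cauchy–Schwarz inequality with $(1-\varepsilon c^2/3)^{-1}\le1+4\varepsilon c^2/9$. This gives

$$J^2\le1+\frac{r^2}2+\frac{r^4}{30}\le\left(1+\frac{r^2}4\right)^2 .$$

The choice $w=c-2\varepsilon c\sigma$ gives, for small $\varepsilon$,

$$J\le1+\frac\varepsilon3+\varepsilon^2\left\langle\frac{c^2\sigma}6-2\sigma(1-3c^2)-\frac{\sigma^2}8+2c^2\sigma\right\rangle+O(\varepsilon^3)=1+\frac\varepsilon3-\frac{14}{45}\varepsilon^2+O(\varepsilon^3).\tag{3.16}$$

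**Lower bounds.** Let $y_0(c)=(2/r)\arcsin(rc/2)$, $u=y-y_0(c)$ and $\kappa=1-\varepsilon/3\ge3/4$. The minimizer has $|w|\le1$ by section 3.4, so $(w-c)^2\ge\kappa u^2$.

Use $\dot y^2\ge2\sigma\dot y-\sigma^2$, and integrate the term $2\varepsilon\sigma\dot u$ by parts. The terms containing $u$ are then bounded by

$$\kappa u^2-2\varepsilon\dot\sigma u\ge-\frac{\varepsilon^2\dot\sigma^2}\kappa,\qquad\text{where}\quad\dot\sigma^2=4c^2\sigma\dot\gamma^2 .$$

With $p=4\varepsilon^2c^2\sigma/\kappa$ and $q=\varepsilon\sigma$, both at most $3/4$, this yields

$$4J\ge2\varepsilon\int_{-1}^1\sigma\,\frac{dy_0}{dc}\,dc+\int dt\left[(1-p)\dot\gamma^2+(1-q)\sigma\right].$$

Since $dy_0/dc\ge1+\varepsilon c^2/6$, we obtain

$$J\ge\frac{2\varepsilon}3+\frac{\varepsilon^2}{45}+\left\langle\sqrt{(1-p)(1-q)}\right\rangle .\tag{3.17}$$

The expansion of (3.17) agrees with (3.16) through order $\varepsilon^2$.

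For a bound valid at all $r\le1$, note that $\sqrt{1-p}\ge1-\frac23p$ and $\sqrt{1-q}\ge1-\frac12q-\frac29q^2$ on $[0,\frac34]$. Inserting these in (3.17) gives $J\ge1+\varepsilon/3-\frac{77}{135}\varepsilon^2$. In terms of $r$,

$$J=1+\frac{r^2}4-\frac{7r^4}{40}+O(r^6),\qquad 1+\frac{r^2}4-\frac{r^4}3\le J\le1+\frac{r^2}4\quad(0<r\le1).\tag{3.18}$$

For $1\le r<2$, the strange quark is the lightest and (2.3) applies:

$$T_W=\frac{2\sqrt6\,F^2M_\pi}{\sqrt r}\left[\sqrt{1-\frac{r^2}4}-\frac r2\arccos\frac r2\right].\tag{3.19}$$

At $r=1$ this is Smilga's value, corresponding to $J(1)\approx1.186$, within the bounds (3.18). For $r\ge2$, CP is unbroken.

Finally, let $\theta=\pi+\theta'$ with $|\theta'|\ll r\le1$. To first order, the two vacua split by

$$\Delta e=F^2\lambda_0|\theta'|=F^2M_\pi^2\sqrt{1-r^2/4}\;|\theta'| .$$

The standard thin-wall estimate $\Gamma\sim\exp(-27\pi^2T_W^4/2\Delta e^3)$ [13] becomes

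$$\Gamma\sim\exp\left(-54\pi^2\,\frac{F^2}{M_\pi^2}\,\frac{r^2J(r)^4}{(1-r^2/4)^{3/2}}\,\frac1{|\theta'|^3}\right).\tag{3.20}$$

### 3.6 Discussion of the results

For any three positive masses in the CP-breaking region, we have shown the following.

- **The lightest wall exists and is flavor diagonal**, up to a constant symmetry rotation. It is the unique solution of (3.11) in $Q$, up to translations. The phases are monotone, and only that of a lightest quark passes through π.
- **Its flavor moduli space is $\mathbb{CP}^{k-1}$.** In particular, it is $\mathbb{CP}^1$ for $m_u=m_d<m_s$ and a point for three distinct masses.
- **Its tension obeys** $T_1\le T_W\le(2/\sqrt3)\,T_1$, where
$$T_1=\sqrt{\tfrac32}\,F^2\int_0^{x_0}\left(|A_2+A_3e^{ix}|-A_1\right)dx .$$
The lower bound is attained when the two heavier quarks are degenerate. At the boundary of the CP-breaking region, $T_W$ vanishes like $(A_2+A_3-A_1)^{3/2}$.
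- **For 2+1 flavors**, the tension is given by (3.15), (3.18) and (3.19). At $m/m_s=1/27$, the bounds fix its leading-order value to better than one part in $10^6$.

Equation (3.14) also explains the mismatch in Ref. [7]. There, the factor $\sqrt{1-r^2\sin^2(\theta/3-\alpha)}$ in the strange-quark term, written in that paper's variables, was replaced by 1. This factor multiplies $\Sigma m_s$, so the omitted term is of order $\Sigma m^2/m_s$, the same as the barrier itself. The barrier height is $\Sigma m^2/(2m_s)$, half the value used there.

This accounts for the factor $\sqrt2$ in the tension, and it replaces the coefficient $6^3\pi^2$ in the decay exponent by $54\pi^2$. Equation (3.20) reproduces Smilga's two-flavor exponent as $r\to0$ and his three-flavor exponent at $r=1$.

## 4 Summary

The lightest wall at θ = π has been determined among all meson configurations in leading-order CHPT, for three arbitrary quark masses and for one light and $N_f-1$ degenerate flavors. In the three-flavor case, the key step is the construction (3.9), which turns every sufficiently light field into a diagonal one of no greater energy. Uniqueness then follows from a maximum principle. For 2+1 flavors, this gives a tension with rigorous error bounds, corrects the earlier result, and connects the known two- and three-flavor limits.

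Higher chiral orders and a dynamical η′ have not been included. At the physical strange quark mass, their effects should exceed the term $r^2/4$ in (3.18). The decay rate (3.20) is a semiclassical thin-wall estimate. For four or more flavors with general masses, the reduction to diagonal fields remains open.
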